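\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\gm}{\mathfrak{g}}
\newcommand{\dv}{\,dv_{\gm}}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of blow up with mixed nonlinearities]
{A short proof of blow up for semilinear wave equations with mixed
nonlinearities on asymptotically Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the lifespan estimates of Liu and Wang for wave
equations with nonlinearity $c_1|u_t|^p+c_2|u|^q$ and integrable damping of
either sign, on asymptotically Euclidean manifolds. By Gronwall's inequality,
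the averages of $u$ and $u_t$ against a positive eigenfunction dominate a fixed
multiple of the undamped Duhamel formulas. All four estimates follow from this
and H\"older's inequality. In two supplements we treat the critical Strauss
power, and show that the elliptic hypothesis of the theorem always holds.
\end{abstract}
\maketitle

\section{Introduction}

We work on $\R^n$, $n\ge2$, with a smooth Riemannian metric which, in polar
coordinates $x=r\omega$, has the form
\begin{equation}\label{metric}
\gm=\gm_1+\gm_2,\qquad \gm_1=K^2(r)\,dr^2+r^2d\omega^2 .
\end{equation}
It is asymptotically Euclidean in the sense that, for some $\rho>0$,
\begin{equation}\label{decay}
|\pa_r^k(K-1)|\lesssim\langle r\rangle^{-k-\rho},\qquad
|\nabla^\beta\gm_2|\lesssim\langle r\rangle^{-1-\rho-|\beta|},
\qquad k,|\beta|\le2,
\end{equation}
where $\langle r\rangle=\sqrt{1+r^2}$. We fix $\delta_0\in(0,1)$ such that $K$
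and the eigenvalues of $(g_{jk})$ lie in $[\delta_0,\delta_0^{-1}]$. Our subject
is the Cauchy problem
\begin{equation}\label{nlw}
\begin{cases}
\pa_t^2u-\Delta_\gm u+b(t)u_t=c_1|u_t|^p+c_2|u|^q,\\
u(0)=\ep u_0,\quad u_t(0)=\ep u_1,
\end{cases}
\end{equation}
where $p,q>1$, $c_1,c_2\ge0$, $b\in L^1(\R_+)$, and
\begin{equation}\label{data}
0\le u_0,u_1\in C_0^\infty(\R^n),\qquad u_0+u_1\not\equiv0 .
\end{equation}

We recall the background. For the flat metric and $b=0$, the critical power for
$|u|^q$ is the Strauss exponent $p_S$, the positive root of
$(n-1)q(q-1)=2(q+1)$; for the blow up part see Sideris \cite{Si} and
Yordanov--Zhang \cite{YZ}. For $|u_t|^p$, blow up holds up to the Glassey
exponent $p_G=1+\frac2{n-1}$; see Zhou \cite{Zh}. Han--Zhou \cite{HZ} found that
the two terms together cause blow up in a further region. Lai--Takamura
\cite{LT1,LT2,LT3} treated nonnegative integrable damping, and Ikeda--Tu--Wakasa
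\cite{ITW} removed the sign condition for the subcritical Strauss problem.
The Strauss problem with exponentially decaying $\gm_2$ was studied by
Wakasa--Yordanov \cite{WY1,WY2} for $K=1$, and by Liu--Wang \cite{LW1} for
general $K$.

For the full problem \eqref{nlw}, Liu and Wang \cite{LW} make the following
assumption. Here and below,
\[
\sigma=\sigma(x)=\int_0^{|x|}K(\tau)\,d\tau,\qquad \ka=\frac{n-1}2 .
\]

\noindent{\bf Hypothesis:} For some $\la,c>0$, the equation
$\Delta_\gm\phi=\la^2\phi$ has a solution $\phi\not\equiv0$ on $\R^n$ with
\begin{equation}\tag{H}\label{H}
0\le\phi\le c\,\langle\la r\rangle^{-\ka}e^{\la\sigma}.
\end{equation}

Their main theorem, which we reprove, is as follows.

\begin{thm}[{\cite[Theorem 1.1]{LW}}]\label{main}
Assume \eqref{metric}, \eqref{decay}, \eqref{data} and \eqref{H}, and fix
$R_1>0$. Let $u\in C^2([0,T_\ep);\mathcal D'(\R^n))$ be a weak solution of
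\eqref{nlw} such that $u_t\in L^p_{loc}([0,T_\ep)\times\R^n)$,
$|u|^q\in C([0,T_\ep);\mathcal D'(\R^n))$ and
\begin{equation}\label{fsp}
\supp u\subset\{(t,x):\sigma(x)\le t+R_1\}.
\end{equation}
Then the following hold for $0<\ep\le1$, with $C_0$ independent of $\ep$.
\begin{enumerate}
\item If $c_1>0$, then
\[
T_\ep\le\begin{cases}
C_0\,\ep^{-\frac{2(p-1)}{2-(n-1)(p-1)}},&1<p<p_G,\\
\exp(C_0\,\ep^{-(p-1)}),&p=p_G.
\end{cases}
\]
\item If $c_1c_2>0$ and $(q-1)((n-1)p-2)<4$, then
\[
T_\ep\le C_0\,\ep^{-\frac{2p(q-1)}{2q+2-(n-1)p(q-1)}}.
\]
\item If $c_2>0$ and $1<q<p_S$, then
\[
T_\ep\le C_0\,\ep^{-\frac{2q(q-1)}{2+(n+1)q-(n-1)q^2}}.
\]
\item If $c_2>0$, $n=2$, $1<q<2$ and $u_1\not\equiv0$, then
$T_\ep\le C_0\,\ep^{-\frac{q-1}{3-q}}$.
\end{enumerate}
\end{thm}

The proof in \cite{LW} adapts the test function to the damping. It changes the
time variable, applies Levinson's theorem twice, and bounds the logarithmic
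derivative of an ODE solution. Part (1) then comes from inequalities among five
auxiliary functions, and part (2) from a Kato type lemma. Parts (3) and (4) are
referred to \cite{LW1}. Later work on related dampings also relies on adapted
test functions or coupled functionals; see, e.g., \cite{Liu,NP}. The shortest
earlier treatment we know is that of Ikeda--Sobajima--Wakasa \cite{ISW}, for the
flat undamped equation. It handles $u_t$ by commuting $\pa_t$ with the wave
operator, which fails for variable $b$.

Our strategy is to keep the explicit \emph{undamped} kernels $\sinh$ and
$\cosh$. The averages of $u$ and $u_t$ are nonnegative, so the error caused by
the damping is at most $|b|$ times the quantity being estimated, and Gronwall's
inequality removes it. This is Lemma \ref{key}. Since the kernel for $u_t$
satisfies $\cosh t\ge e^t/2$, the lemma leads directly to the first order
differential inequality that proves (1). A single weighted integral then gives
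(2), (3) and (4) together. No change of variables, ODE asymptotics, Kato lemma
or iteration is needed. Apart from calculus, we use only that $\phi$ is smooth
and strictly positive, by elliptic regularity and the strong maximum principle.

Several ingredients are borrowed. The test function $e^{-\la t}\phi$ and the
bound \eqref{norm} go back to \cite{YZ}, and the differential inequality in
Section \ref{sec-c1} to \cite{Zh}. The integrating factor $e^{\int b}$ is used
as in \cite{LT1}. Section \ref{sec-c2} is the cutoff method of
Mitidieri--Pohozaev \cite{MP}, arranged as in \cite[Sections 2 and 6]{ISW}.
The closest precedent for Lemma \ref{key} is
\cite[Lemma 2.3 and Proposition 3.1]{WY2}, where the bound for $u$ is obtained
for continuous $b\ge0$ by estimating a fundamental system of the damped ODE.
What we add is the Gronwall argument, which allows either sign of $b$ and covers
$u_t$ at the same time.

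A footnote to \cite[Theorem 1.1]{LW} states an estimate for $q=p_S$, with a
reference to \cite{LW1}. It requires a stronger hypothesis: there are
$\la_0,c>0$ such that, for every $\la\in(0,\la_0]$, some solution of
$\Delta_\gm\phi_\la=\la^2\phi_\la$ satisfies
\begin{equation}\tag{H$'$}\label{Hu}
c^{-1}\le\phi_\la\le c\,\langle\la r\rangle^{-\ka}e^{\la\sigma}.
\end{equation}
The same lemma gives this estimate too.

\begin{thm}\label{crit}
In the setting of Theorem \ref{main}, assume \eqref{Hu}, $c_2>0$ and $q=p_S$.
Then $T_\ep\le\exp(C_0\,\ep^{-q(q-1)})$.
\end{thm}

Both hypotheses were verified in \cite{LW1} for exponentially decaying $\gm_2$,
and blow up under \eqref{decay} alone was raised there as a question. A
standard barrier construction shows that exponential decay is unnecessary.

\begin{thm}\label{elliptic}
Every metric satisfying \eqref{metric}--\eqref{decay} satisfies \eqref{Hu} with
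$\la_0=1$, and hence \eqref{H}.
\end{thm}

Sections \ref{sec-test}--\ref{sec-c2} contain the complete proof of Theorem
\ref{main}. The two supplements, Theorems \ref{crit} and \ref{elliptic}, are
proved in Section \ref{sec-supp} and are not used before it.

As for notation, $A\lesssim B$ means $A\le CB$ with $C$ independent of $\ep$ and
of the space and time variables, and $m'=m/(m-1)$. We put
\[
N=c_1|u_t|^p+c_2|u|^q,\qquad Q(t)=\int N(t)\dv,\qquad B_t=\{\sigma\le t+R_1\}.
\]
By \eqref{fsp}, $u(t)$ and $u_t(t)$ can be paired with any smooth function of
$x$. For almost every $t$ these pairings are Lebesgue integrals, and
$Q\in L^1_{loc}([0,T_\ep))$. Relations involving $N(t)$ are understood for almost
every $t$. We may assume $T_\ep>2$, and $T$ denotes an arbitrary number in
$(2,T_\ep)$. It suffices to prove each bound with $T$ in place of $T_\ep$.

\section{Test functions}\label{sec-test}

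\subsection{Comparison with the undamped equation}

\begin{lem}\label{key}
Let $\mu\ge0$, and let $\varphi>0$ solve $\Delta_\gm\varphi=\mu^2\varphi$. Put
\[
y(t)=\int u(t)\varphi\dv,\qquad h(t)=\int N(t)\varphi\dv,\qquad
S(t)=\frac{\sinh\mu t}{\mu},
\]
with $S(t)=t$ if $\mu=0$. Then, for $j=0,1$ and $0\le t<T_\ep$,
\[
e^{\|b\|_{L^1}}y^{(j)}(t)\ge S^{(j+1)}(t)y(0)+S^{(j)}(t)y'(0)
+\int_0^tS^{(j)}(t-s)h(s)\,ds .
\]
\end{lem}

\begin{proof}
The function $y$ is $C^2$, and pairing \eqref{nlw} with $\varphi$ gives
\[
y''+by'-\mu^2y=h\ge0\quad\text{a.e.}
\]
By \eqref{data}, $y(0)$ and $y'(0)$ are nonnegative and not both zero, so $y>0$
for small $t>0$. As long as $y>0$, the function $e^{\int_0^tb}\,y'$ is
nondecreasing, and so $y'\ge0$. Thus $y$ never returns to zero, and $y,y'\ge0$
on $[0,T_\ep)$.

Fix $t$ and let $\theta=S^{(j)}$. Then $\theta''=\mu^2\theta$, and
$\theta,\theta'\ge0$ on $[0,\infty)$. For $0\le s\le t$, both terms of
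\[
E(s)=\theta'(t-s)y(s)+\theta(t-s)y'(s)
\]
are nonnegative. Therefore
\[
E'(s)=\theta(t-s)\big(h(s)-b(s)y'(s)\big)\ge\theta(t-s)h(s)-|b(s)|E(s).
\]
It follows that $\big(e^{\int_0^s|b|}E(s)\big)'\ge\theta(t-s)h(s)$. Integrate
over $[0,t]$ and note that $E(t)=y^{(j)}(t)\ge0$.
\end{proof}

We use the lemma twice. First take $(\mu,\varphi)=(\la,\phi)$, and let
$\psi=e^{-\la t}\phi$. We have $S,S',S''\gtrsim e^{\la t}$ for $t\ge1$, and
$S'(t-s)\ge\frac12e^{\la(t-s)}$. Hence, for $t\ge1$,
\begin{equation}\label{A}
\int u\psi\dv\gtrsim\ep,\qquad
\int u_t\psi\dv\gtrsim I(t):=\ep+\int_0^t\!\!\int N\psi\dv\,ds .
\end{equation}
Next take $(\mu,\varphi)=(0,1)$ and $j=0$. This gives, for $t\ge0$,
\begin{equation}\label{B}
\int u\dv\gtrsim\ep t\int u_1\dv+\int_0^t(t-s)Q(s)\,ds .
\end{equation}

\subsection{Size of $\psi$}
Let $\zeta=t+R_1+1-\sigma$, so that $\zeta\ge1$ on $B_t$.

\begin{lem}\label{size}
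For $t\ge1$ and fixed $m\ge1$,
\begin{gather}
\psi\lesssim(\la t)^{-\ka}e^{-\la\zeta/2}\quad\text{on }B_t,\label{point}\\
\int_{B_t}\psi^m\dv\lesssim t^{\ka(2-m)}.\label{norm}
\end{gather}
For fixed $c$, the constant in \eqref{point} is uniform for bounded $\la$.
\end{lem}

\begin{proof}
Since $t\le\sigma+\zeta$ and $\sigma\simeq r$, we have
$\la t\lesssim\langle\la r\rangle(1+\la\zeta)$. So \eqref{H} gives
$\psi\lesssim(\la t)^{-\ka}(1+\la\zeta)^\ka e^{-\la\zeta}$, and \eqref{point}
follows. To get \eqref{norm}, integrate its $m$th power, using
$dv_\gm\lesssim t^{2\ka}\,d\zeta\,d\omega$ on $B_t$.
\end{proof}

\section{Finite time blow up when $c_1>0$}\label{sec-c1}

The function $I$ is locally absolutely continuous, $I\ge\ep$, and
$I'\ge c_1\int|u_t|^p\psi\dv$. By \eqref{A}, H\"older's inequality and
\eqref{norm} with $m=1$,
\[
I\lesssim\Big(\int|u_t|^p\psi\dv\Big)^{1/p}\Big(\int_{B_t}\psi\dv\Big)^{1/p'}
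\lesssim(I')^{1/p}\,t^{\ka/p'},\qquad t\ge1 .
\]
Consequently
\[
\int_1^Tt^{-\ka(p-1)}\,dt\lesssim\int_1^T\frac{I'}{I^p}\,dt
\le\frac{\ep^{-(p-1)}}{p-1}.
\]
The left side is comparable to $T^{1-\ka(p-1)}$ if $p<p_G$, and equals $\ln T$
if $p=p_G$. This proves (1).

\section{Finite time blow up when $c_2>0$}\label{sec-c2}

Let $k=2q'$. We estimate from both sides the finite quantity
\[
J=\ep\int u_1\dv+\int_0^T\Big(1-\frac tT\Big)^kQ(t)\,dt .
\]

\subsection{Upper bound, and proof of (4)}
For $t\le T$, H\"older's inequality on $B_T$ gives
$\int u\dv\lesssim T^{n/q'}Q(t)^{1/q}$. Multiply \eqref{B} by
$T^{-2}(1-t/T)^{k-2}$ and integrate over $[0,T]$. Since
\begin{equation}\label{beta}
\frac{k(k-1)}{T^2}\int_s^T(t-s)\Big(1-\frac tT\Big)^{k-2}dt
=\Big(1-\frac sT\Big)^k
\end{equation}
and $k-2=k/q$, Fubini's theorem and H\"older's inequality in $t$ yield
\[
J\lesssim T^{\frac n{q'}-2}\int_0^T\Big[\Big(1-\frac tT\Big)^kQ(t)\Big]^{1/q}dt
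\le T^{\frac{n+1}{q'}-2}J^{1/q}.
\]
That is,
\begin{equation}\label{upper}
J\lesssim T^{\,n+1-2q'}=T^{\,n-\frac{q+1}{q-1}} .
\end{equation}
If $u_1\not\equiv0$, then $J\gtrsim\ep$. For $n=2$ we obtain
$T^{\frac{3-q}{q-1}}\lesssim\ep^{-1}$, which proves (4).

\subsection{Lower bound, and proof of (2) and (3)}
Let $(w,\ell)=(u,q)$; if $c_1>0$, we also allow $(w,\ell)=(u_t,p)$. In both
cases \eqref{A}, H\"older's inequality and \eqref{norm} with $m=\ell'$ give
$\ep\lesssim\int w\psi\dv\lesssim Q(t)^{1/\ell}\,t^{\ka(1-2/\ell)}$, so that
\begin{equation}\label{lower}
Q(t)\gtrsim\ep^\ell\,t^{\ka(2-\ell)},\qquad t\ge1 .
\end{equation}
Integrating over $[T/2,3T/4]$, we get $J\gtrsim\ep^\ell T^{\,n-\ka\ell}$.
Comparison with \eqref{upper} shows that
\[
T^{\frac{2q+2-(n-1)\ell(q-1)}{2(q-1)}}\lesssim\ep^{-\ell}.
\]
For $\ell=p$, the exponent of $T$ is positive exactly when
$(q-1)((n-1)p-2)<4$, and we obtain (2). For $\ell=q$, its numerator is
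$2+(n+1)q-(n-1)q^2$, which is positive exactly when $q<p_S$, and we obtain (3).
Theorem \ref{main} is proved. \qed

\section{The critical power and the hypothesis}\label{sec-supp}

\subsection{Proof of Theorem \ref{crit}}
We superpose the eigenfunctions, as in \cite{WY1}, and differentiate in the
scale of the cutoff, an idea taken from \cite{ISW}. Let $a=\ka-1/q$. The
condition $q=p_S$ says that $\ka(q-2)=1-a$. With
$\Lambda=\{2^{-i}\la_0:i=0,1,\dots\}$, put
\[
f(t)=t^{-a}Q(t),\qquad
\Phi=\sum_{\la\in\Lambda}\la^{a+1}e^{-\la t}\phi_\la,\qquad t\ge1 .
\]
By \eqref{point}, on $B_t$ we have
$\Phi\lesssim t^{-\ka}\sum_\la\la^{1/q'}e^{-\la\zeta/2}
\lesssim t^{-\ka}\zeta^{-1/q'}$. H\"older's inequality then gives
\begin{equation}\label{c1}
\int|u|\Phi\dv\lesssim Q(t)^{1/q}\,t^{\ka(1-2/q)}(\ln2t)^{1/q'}
=(tf(t))^{1/q}(\ln2t)^{1/q'}.
\end{equation}
On the other hand, Lemma \ref{key} with $j=0$ and the bound $\phi_\la\ge c^{-1}$
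give
\begin{equation}\label{c2}
\int|u|\Phi\dv\gtrsim
\int_1^t\sum_{\la\in\Lambda}\la^ae^{-\la s}\big(1-e^{-2\la(t-s)}\big)Q(s)\,ds
\gtrsim\frac1t\int_1^t(t-s)f(s)\,ds .
\end{equation}
In the last step we kept only the term with $\la_0/2<\la s\le\la_0$, for which
$2\la(t-s)\ge\la_0(t-s)/t$.

Now let $k=q'+1$, so that $k-2=(k-1)/q$, and put
\[
Z(T)=\int_1^T\Big(1-\frac tT\Big)^kf(t)\,dt,\quad\text{so that}\quad
TZ'(T)=\frac kT\int_1^T\Big(1-\frac tT\Big)^{k-1}tf(t)\,dt .
\]
Identity \eqref{beta} holds for this $k$ as well. With \eqref{c1}, \eqref{c2}
and H\"older's inequality, it yields
\[
Z(T)\lesssim\frac{(\ln T)^{1/q'}}T
\int_1^T\Big[\Big(1-\frac tT\Big)^{k-1}tf(t)\Big]^{1/q}dt
\lesssim(\ln T)^{1/q'}\big(TZ'(T)\big)^{1/q}.
\]
By \eqref{lower} with $\ell=q$, we have $f(t)\gtrsim\ep^q/t$. Hence
$Z(T)\gtrsim\ep^q\ln T$ for $T\ge4$. If $T\ge4$ and $T^2<T_\ep$, then
\[
(\ln T)^{2-q}\lesssim\int_T^{T^2}\frac{dt}{t(\ln t)^{q-1}}
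\lesssim\int_T^{T^2}\frac{Z'}{Z^q}\,dt\lesssim(\ep^q\ln T)^{1-q}.
\]
Thus $\ln T\lesssim\ep^{-q(q-1)}$, which proves the theorem. \qed

\subsection{Proof of Theorem \ref{elliptic}}
We may assume $\rho<1$. All constants below are independent of $\la\in(0,1]$.

We have $|\nabla\sigma|_{\gm_1}=1$ and $\Delta_{\gm_1}\sigma=2\ka/(Kr)$. In the
region $\sigma\ge1$, \eqref{decay} shows that $Kr=\sigma(1+O(\sigma^{-\rho}))$,
that $\nabla\sigma$ and $\nabla^2\sigma$ are bounded, and that the coefficients
of $\Delta_\gm-\Delta_{\gm_1}$ are $O(\sigma^{-1-\rho})$. So in this region
\[
|\nabla\sigma|_\gm^2=1+O(\sigma^{-1-\rho}),\qquad
\Delta_\gm\sigma=2\ka/\sigma+O(\sigma^{-1-\rho}).
\]
Let $z=\la\sigma$ and $L=\la^{-2}\Delta_\gm-1$. As
$\la^{-1}\sigma^{-1-\rho}\le z^{-1-\rho}$, any function $w(z)$ satisfies
\[
Lw=w''+\frac{2\ka}zw'-w+O(z^{-1-\rho})(|w'|+|w''|),\qquad z\ge1 .
\]
In particular, for $w_\pm=(1\pm z^{-\rho/2})z^{-\ka}e^z$,
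\[
Lw_\pm=\big(\mp\rho z^{-1-\rho/2}+O(z^{-1-\rho})\big)z^{-\ka}e^z .
\]
Take a smooth $\chi(z)\in[0,1]$ which vanishes for $z\le1$ and equals $1$ for
$z\ge2$. The functions $\pm L(\chi w_\pm)$ are negative for large $z$ and bounded
for bounded $z$, so they are at most some constant $A>0$. Hence
$W_\pm=\chi w_\pm\pm A$ satisfy
\[
LW_+\le0\le LW_-,\qquad\max(0,W_-)\le W_+\qquad\text{on }\R^n .
\]

Solve $L\phi^R=0$ in $\{|x|<R\}$ with boundary values $W_+$. The maximum
principle gives $\max(0,W_-)\le\phi^R\le W_+$. By interior Schauder estimates, a
subsequence converges as $R\to\infty$ to an entire solution $\phi_\la$ with the
same bounds; see \cite[Chapters 3 and 6]{GT}. Since
$W_+\lesssim\langle z\rangle^{-\ka}e^z$, the upper bound in \eqref{Hu} follows.

For the lower bound, choose $z_0$ such that $W_-\ge1$ for $z\ge z_0$. Then
$v(x)=\phi_\la(x/\la)$ is at least $1$ for $|x|\ge R_2:=z_0/\delta_0$. It is a
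nonnegative solution of $\pa_j(\sqrt g\,g^{jk}\pa_kv)=\sqrt g\,v$ on $\R^n$,
where $g=\det(g_{jk})$ and the coefficients are evaluated at $x/\la$. Harnack's
inequality for divergence form equations \cite[Theorem 8.20]{GT} states that
\[
\sup_{|x|\le R_2}v\le C\inf_{|x|\le R_2}v,
\]
where $C$ depends only on $n$, $R_2$, the ellipticity constant and the
$L^\infty$ norms of the coefficients. None of these depends on $\la$. As the
supremum is at least $1$, we conclude that $\phi_\la\gtrsim1$ on $\R^n$. \qed

\begin{thebibliography}{99}

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential
equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem{HZ} W.~Han and Y.~Zhou, Blow up for some semilinear wave equations in
multi-space dimensions, \emph{Comm. Partial Differential Equations} 39 (2014),
651--665.

\bibitem{ISW} M.~Ikeda, M.~Sobajima and K.~Wakasa, Blow-up phenomena of
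semilinear wave equations and their weakly coupled systems, \emph{J. Differential
Equations} 267 (2019), 5165--5201; section numbers refer to arXiv:1807.03937.

\bibitem{ITW} M.~Ikeda, Z.~Tu and K.~Wakasa, Small data blow-up of semi-linear
wave equation with scattering dissipation and time-dependent mass,
arXiv:1904.09574.

\bibitem{LT1} N.-A.~Lai and H.~Takamura, Blow-up for semilinear damped wave
equations with subcritical exponent in the scattering case, \emph{Nonlinear
Anal.} 168 (2018), 222--237.

\bibitem{LT2} N.-A.~Lai and H.~Takamura, Nonexistence of global solutions of
nonlinear wave equations with weak time-dependent damping related to Glassey's
conjecture, \emph{Differential Integral Equations} 32 (2019), 37--48.

\bibitem{LT3} N.-A.~Lai and H.~Takamura, Nonexistence of global solutions of wave
equations with weak time-dependent damping and combined nonlinearity,
arXiv:1802.10273.

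\bibitem{Liu} M.~Liu, Lifespan estimates for wave equations with damping and
potential posed on asymptotically Euclidean manifolds, arXiv:2104.08497.

\bibitem{LW} M.~Liu and C.~Wang, Blow up for small-amplitude semilinear wave
equations with mixed nonlinearities on asymptotically Euclidean manifolds,
arXiv:1912.02561.

\bibitem{LW1} M.~Liu and C.~Wang, The blow up of solutions to semilinear wave
equations on asymptotically Euclidean manifolds, arXiv:1912.02540.

\bibitem{MP} E.~Mitidieri and S.~I.~Pohozaev, A priori estimates and blow-up of
solutions to nonlinear partial differential equations and inequalities,
\emph{Proc. Steklov Inst. Math.} 234 (2001).

\bibitem{NP} W.~Nunes do Nascimento and A.~Palmieri, Strauss and Glassey
exponents for semilinear wave equations with a non-effective and not scattering
producing damping, arXiv:2608.14311.

\bibitem{Si} T.~C.~Sideris, Nonexistence of global solutions to semilinear wave
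equations in high dimensions, \emph{J. Differential Equations} 52 (1984),
378--406.

\bibitem{WY1} K.~Wakasa and B.~Yordanov, Blow-up of solutions to critical
semilinear wave equations with variable coefficients, \emph{J. Differential
Equations} 266 (2019), 5360--5376.

\bibitem{WY2} K.~Wakasa and B.~Yordanov, On the blow-up for critical semilinear
wave equations with damping in the scattering case, arXiv:1807.06164.

\bibitem{YZ} B.~Yordanov and Q.~S.~Zhang, Finite time blow up for critical wave
equations in high dimensions, \emph{J. Funct. Anal.} 231 (2006), 361--374.

\bibitem{Zh} Y.~Zhou, Blow up of solutions to the Cauchy problem for nonlinear
wave equations, \emph{Chinese Ann. Math. Ser. B} 22 (2001), 275--280.

\end{thebibliography}
\end{document}
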